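\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Minimal spanning trees at the percolation threshold: a two-loop calculation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fractal dimension of paths in the minimal spanning tree of a critical percolation cluster is calculated to two loops in $d=6-\epsilon$ dimensions, with the result $d_s=2-\epsilon/7-331\epsilon^2/9261+\mathcal O(\epsilon^3)$. This extends the first order expansion of Jackson and Read and replaces the fitted second order coefficient of Sweeney and Middleton by an exact one. Loop-erased random walks on the same clusters, which simulations have not distinguished from minimal spanning tree paths, are found to have dimension $2-\epsilon/7-12\epsilon^2/343+\mathcal O(\epsilon^3)$. The two kinds of path therefore belong to different universality classes near six dimensions. The method is tested against published two-loop exponents for four other properties of percolation clusters.
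\end{abstract}

\maketitle

\section{Introduction to the problem}

When the disorder in a physical system is very broadly distributed, a sum of random costs is dominated by its largest term, and optimization becomes a matter of ranking. The optimal objects are then often fractal. Examples include polymers and domain walls in the limit of strong disorder \cite{CMB} and the watersheds of random landscapes \cite{Fehr}.

The minimal spanning tree (MST) is the structure common to many of these problems. It contains the optimal paths between all pairs of sites, and it determines the ground states of a strongly disordered spin glass \cite{NS}. Given a connected graph with a weight $w(e)$ on each edge, the MST is the tree $T$ that reaches every vertex and has the smallest value of $\sum_{e\in T}w(e)$. For independent, identically distributed continuous weights, its statistics are those of a uniformly random ranking of the edges. On a critical percolation cluster, the tree path between sites a distance $r$ apart has a length that grows as $r^{d_s}$.

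Jackson and Read \cite{JR} constructed a renormalizable perturbation expansion for these paths and obtained $d_s=2-\epsilon/7+\mathcal O(\epsilon^2)$, where $\epsilon=6-d$. We know of no analytic result beyond this order. Sweeney and Middleton \cite{SM} measured $d_s$ for $2\le d\le5$. They fitted their data to $2-\epsilon/7+b\epsilon^2$, found $b=-0.0133(1)$, and noted that a higher order calculation could test this value.

A second question comes from the simulations of Daryaei and Rouhani \cite{DR}, who studied loop-erased random walks on critical clusters. Such a walk between two sites has the distribution of the path joining them in a uniform spanning tree (UST) of the cluster \cite{LP}. Its measured dimension $d_u$ is $1.217\pm0.0015$ for $d=2$ and $1.44\pm0.03$ for $d=3$, while Ref.~\cite{SM} gives $d_s=1.216(1)$ and $1.46(1)$. The agreement suggests that the two models might share a universality class.

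In this paper we compute both exponents to second order:
\begin{align}
d_s&=2-\frac{\epsilon}{7}-\frac{331}{9261}\,\epsilon^2+\mathcal O(\epsilon^3)\ ,\label{eq:ds}\\
d_u&=2-\frac{\epsilon}{7}-\frac{12}{343}\,\epsilon^2+\mathcal O(\epsilon^3)\ .\label{eq:du}
\end{align}
Thus $b=-0.03574\ldots$, and $d_u-d_s=\epsilon^2/1323+\mathcal O(\epsilon^3)$ does not vanish.

Our starting point is the graphical expansion of Ref.~\cite{JR}, which builds on that of Essam \cite{Essam}. We also use the idea of Stenull, Janssen, and Oerding \cite{SJO,JS} that a Feynman diagram can be treated as a network whose Schwinger parameters are lengths. The step that makes second order tractable is to integrate over the positions of the two ends of the path before doing any other integral. Both two-loop diagrams then reduce to one elementary function of three lengths.

The results are derived in renormalized perturbation theory, at the same level of rigor as the first order term. The passage from the lattice to the continuum is the standard one and is not proved here. The percolation $\beta$ function, field renormalization, and one-loop mass renormalization are taken from the literature. All simulation data are quoted from the cited papers.

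\section{Model \& Diagrammatic rules}

Give each edge of the hypercubic lattice an independent weight, uniform on $(0,1)$, and call the edge open if its weight is at most $p\le p_c$. On each open cluster we place either the MST or a UST. For a finite graph $G$ and two terminals $x$ and $y$, let $\ell(G)$ be the mean number of edges on the tree path from $x$ to $y$, with $\ell(G)=0$ if $G$ does not connect them. For the MST this mean is over rankings of the edges, which remain equally likely when the set of open edges is given.

Let $K(x-y)$ be the probability that $x$ and $y$ are connected, and let $M(x-y)$ be the average of $\ell$ over open configurations. At $p=p_c$ the path dimension is defined by
\begin{equation}
M(x-y)/K(x-y)\sim|x-y|^{d_s}\ ,
\end{equation}
and likewise for $d_u$. This is the exponent $D_{\rm p}$ of Ref.~\cite{JR}, with which the measured exponent is identified in Ref.~\cite{SM}. We describe the rules for computing it here and give the supporting lemmas in Appendix A.

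\subsection{Expansion in diagrams}

On a finite lattice, inclusion and exclusion gives the exact formula
\begin{equation}
M=\sum_G p^{|G|}\,W(G)\ ,\qquad W(G)=\sum_{G'\subseteq G}(-1)^{|G\setminus G'|}\,\ell(G')\ ,\label{eq:W}
\end{equation}
where $G$ and $G'$ are sets of edges. The same formula gives $K$ if $\ell(G')$ is replaced by the indicator that $G'$ connects the terminals. We call the resulting weight $D(G)$.

A graph $G$ consists of chains of edges, which we call lines, running between terminals and branch points. Equation~(\ref{eq:W}) for $W$ remains true when $G'$ ranges over sets of whole lines and $|G\setminus G'|$ counts deleted lines. The weight $W$ is a homogeneous function of degree one in the lengths $s_i$ of the lines.

In the continuum theory \cite{JR}, a line with momentum $q$ carries the factor $e^{-s_i(q^2+\tau_0)}$, where $\tau_0$ measures $p_c-p$. Only cubic vertices are kept, each with a factor $g_0$. Path lengths add in series, so two subgraphs in series have weight $W_1D_2+D_1W_2$. In momentum space it follows that $M(k)=K(k)^2\Lambda(k)$, with
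\begin{equation}
\Lambda(k)=1+\sum_G\frac{u_0^{\,n}}{|{\rm Aut}\,G|}\int\prod_i ds_i\;W(G)\,U^{-d/2}\,e^{-\tau_0S-k^2R}\ .\label{eq:Lambda}
\end{equation}
The sum is over one-particle irreducible self-energy diagrams, $n$ is the number of loops, and $u_0=g_0^2/(4\pi)^{d/2}$. Here $S=\sum_is_i$, and $R$ is the resistance between the terminals when line $i$ has resistance $s_i$. The polynomial $U$ is the sum, over spanning trees of the diagram, of the product of the $s_i$ not in the tree.

\subsection{Cutting rules}

To find $\ell(G)$ we open the loops of $G$ one at a time. If every line lies on a loop, the first cut falls on line $i$ with probability
\begin{equation}
q_i=\frac{s_i}{S}\quad\text{(MST)}\ ,\qquad q_i=\frac{s_i\,U(G\setminus i)}{n\,U(G)}\quad\text{(UST)}\ ,\label{eq:cut}
\end{equation}
and its position on that line is uniform. The rule is then applied to the loops that remain. For the MST this is a recursive form of the ordering probabilities of Ref.~\cite{JR}.

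The two rules agree on a single loop. Two points that divide a loop into arcs $s_1$ and $s_2$ are joined by a path of mean length
\begin{equation}
h(s_1,s_2)=\frac{2s_1s_2}{s_1+s_2}\ .
\end{equation}
If one of the points is placed uniformly on a loop of length $L$, the average of $h$ is $L/3$. The one-loop diagram has symmetry factor $1/2$, and for both trees its weight is
\begin{equation}
W_{\rm I}(s_1,s_2)=h(s_1,s_2)-s_1-s_2=-\frac{s_1^2+s_2^2}{s_1+s_2}\ ,\qquad
c\equiv\int_0^1W_{\rm I}(\xi,1-\xi)\,d\xi=-\frac23\ .\label{eq:oneloop}
\end{equation}

\section{Analysis/Methods}

\subsection{Renormalization and scaling}

We use dimensional regularization and minimal subtraction in the conventions of Ref.~\cite{SJ}. The renormalized coupling $u$ and mass $\tau$ at momentum scale $\mu$ satisfy
\begin{equation}
u_0\,\Gamma(1+\epsilon/2)=\mu^\epsilon u\left[1+\frac{7u}{2\epsilon}+\mathcal O(u^2)\right],\qquad
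\tau_0=\tau\left[1+\frac{5u}{6\epsilon}+\mathcal O(u^2)\right].\label{eq:bare}
\end{equation}
The known Wilson functions for the coupling and the field are \cite{BKM,SJ}
\begin{equation}
\beta(u)=-\epsilon u+\frac72u^2-\frac{671}{72}u^3+\mathcal O(u^4)\ ,\qquad
\gamma(u)=-\frac u6+\frac{37}{216}u^2+\mathcal O(u^3)\ .
\end{equation}
The stable fixed point is
\begin{equation}
u_*=\frac27\,\epsilon+\frac{671}{3087}\,\epsilon^2+\mathcal O(\epsilon^3)\ .\label{eq:fp}
\end{equation}

A single further factor $Z_s$, independent of $k$ and $\tau$, makes $Z_s\Lambda$ finite. Renormalizability for the MST was shown to all orders in Ref.~\cite{JR}. In Appendix B we verify it directly through two loops for both trees. Put $\gamma_s=\beta\,\partial_u\ln Z_s$. At criticality $K(k)\sim k^{-2+\gamma(u_*)}$ and $\Lambda(k)\sim k^{-\gamma_s(u_*)}$. Since $M/K=K\Lambda$, the path dimension is
\begin{equation}
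2-\zeta(u_*)\ ,\qquad\zeta=\gamma-\gamma_s\ .\label{eq:dim}
\end{equation}

We are free to compute $Z_s$ at $k=0$ and $\tau>0$. Integrating over $S$ in Eq.~(\ref{eq:Lambda}) gives a factor $\Gamma(n\epsilon/2)\tau_0^{-n\epsilon/2}$ at $n$ loops. With $v=u_0\Gamma(1+\epsilon/2)\tau_0^{-\epsilon/2}$, we have
\begin{equation}
\Lambda(0)=1+\frac{c\,v}{\epsilon}+\frac{v^2}{\epsilon}\left[1+\mathcal O(\epsilon^2)\right]I(\epsilon)+\mathcal O(v^3)\ ,\qquad
I(\epsilon)=\frac{I_{-1}}{\epsilon}+I_0+\mathcal O(\epsilon)\ ,
\end{equation}
where $I$ is the sum of the two-loop integrals restricted to $S=1$.

By Eq.~(\ref{eq:bare}), $v=ut\,[1+7u/(2\epsilon)-5u/12+\mathcal O(u^2)]$ with $t=(\mu^2/\tau)^{\epsilon/2}$. Up to finite terms of order $u^2$,
\begin{equation}
\ln\Lambda(0)=\frac{c\,ut}{\epsilon}+u^2\left[ct\left(\frac{7}{2\epsilon^2}-\frac{5}{12\epsilon}\right)
+t^2\left(\frac{I_{-1}-c^2/2}{\epsilon^2}+\frac{I_0}{\epsilon}\right)\right].
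\end{equation}
The poles must be independent of $\tau$, which requires
\begin{equation}
I_{-1}=\frac{c^2}{2}-\frac{7c}{4}\ .\label{eq:check}
\end{equation}
We will use this condition as a check. Removing the poles gives
\begin{equation}
\ln Z_s=-\frac{cu}{\epsilon}-u^2\left[\frac{7c}{4\epsilon^2}+\frac{I_0-5c/12}{\epsilon}\right],
\end{equation}
so that $\gamma_s=cu+(2I_0-5c/6)u^2$ and
\begin{equation}
\zeta(u)=-\left(\frac16+c\right)u+\left(\frac{37}{216}+\frac{5c}{6}-2I_0\right)u^2+\mathcal O(u^3)\ .\label{eq:zeta}
\end{equation}
It remains to find the number $I_0$.

\subsection{Reduction to the theta graph}

There are two two-loop diagrams, each with symmetry factor $1/2$. Both are formed by marking the terminals on a theta graph $\Theta$, which consists of three branches of lengths $A$, $B$, and $C$ joining two vertices. Terminals on the same branch give the nested diagram, for which $D=1$. Terminals on different branches give the Wheatstone bridge, for which $D=2$.

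At $k=0$ the integrand depends on the positions of the terminals only through $W$. From now on we set $S=A+B+C=1$ and write
\begin{equation}
U=AB+BC+CA\ ,\qquad P=ABC\ ,\qquad H=\frac1{B+C}+\frac1{C+A}+\frac1{A+B}\ ,
\end{equation}
\begin{equation}
\langle f\rangle=\int_{A,B>0,\ A+B<1}f\;U^{-3+\epsilon/2}\,dA\,dB\ .
\end{equation}

In the nested diagram the terminals lie on branch $A$ in a fixed order. This diagram therefore contributes $\frac14\int_A\int_AW\,dx\,dy$, which may be averaged over the three choices of branch. The bridge contributes $\frac12\int_A\int_BW\,dx\,dy$, which may be averaged over the six ordered pairs of branches. Every placement of the terminals then has coefficient $1/12$, and
\begin{equation}
I=\frac{\langle\Omega\rangle}{12}\ ,\qquad\Omega=\int_\Theta\int_\Theta W\,dx\,dy\ .\label{eq:I}
\end{equation}

We divide the terms of Eq.~(\ref{eq:W}) into three groups. The first collects, for every subgraph $G'$, the length of the red lines, meaning those that all paths between the terminals must use. By Lemma~\ref{lem:red} this group sums to $D(G)S$, and its integral over the terminals is $A^2+B^2+C^2+4U=1+2U$.

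The second group is $\ell(\Theta)$ itself, since $\Theta$ has no red lines. We call its integral $Y$.

The third group consists of the terms $h$ from proper subgraphs in which the path must cross a loop. Such a term occurs only when exactly one line is deleted. Indeed, deletions on two branches leave no loop, while two deletions on one branch either isolate a terminal or detach the loop from both terminals. These terms have a minus sign, and we call their integral $-X$. Altogether,
\begin{equation}
\Omega=1+2U+Y-X\ .\label{eq:split}
\end{equation}
Only $Y$ depends on which tree is used.

\subsection{Evaluation of the kernel}

Let $\sum$ denote a sum over the three choices of the branch $A$, and put $L=B+C=1-A$. We need the identities
\begin{equation}
\begin{gathered}
\sum A^2=1-2U\ ,\quad\sum A^2L=U-3P\ ,\quad\sum AL^2=U+3P\ ,\quad\sum L^3=2-3U-3P\ ,\\
\sum A^2L^2=2U^2-2P\ ,\quad\sum A/L=H-3\ ,\quad\sum A^2/L=H-4\ .
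\end{gathered}\label{eq:sums}
\end{equation}

To compute $X$, suppose that the deleted line lies on branch $A$, leaving a loop of length $L$. There are three cases.
\begin{enumerate}
\item Both terminals are on the loop. This gives $L^2\cdot L/3$.
\item One terminal is on $A$ and the other is on the loop. There are two choices of terminal and two choices of deleted line, giving $4AL\cdot L/3$.
\item Both terminals are on $A$. The path crosses the loop only if the line between them is deleted, giving $A^2h(B,C)=2PA/L$.
\end{enumerate}
Summing with Eq.~(\ref{eq:sums}),
\begin{equation}
X=\sum\left(\frac{L^3}{3}+\frac{4AL^2}{3}+\frac{2PA}{L}\right)=\frac23+\frac U3-3P+2PH\ .\label{eq:X}
\end{equation}

To compute $Y$, suppose that the first cut falls on branch $A$. It leaves the loop of length $L$ with two tails of lengths $a$ and $a'=A-a$, where $a$ is uniform on $(0,A)$. Table~\ref{tab:Y} lists the integral of the mean path length over each type of ordered pair of terminals.

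\begin{table}[h]
\caption{Contributions to $Y$ when the first cut is on branch $A$.}\label{tab:Y}
\begin{tabular}{l@{\qquad}l@{\qquad}l}
\hline\hline
Terminals & Integral at fixed $a$ & Average over $a$\\
\hline
Both on the loop & $L^3/3$ & $L^3/3$\\
Loop and tail & $L(a^2+a'^2)+2AL^2/3$ & $2A^2L/3+2AL^2/3$\\
Same tail & $(a^3+a'^3)/3$ & $A^3/6$\\
Different tails & $2aa'\,[A/2+h(B,C)]$ & $A^3/6+2PA/(3L)$\\
\hline\hline
\end{tabular}
\end{table}

Since $A+L=1$, the last column adds up to
\begin{equation}
\Psi_A=\frac{1-AL}{3}+\frac{2PA}{3L}\ .
\end{equation}
By Eq.~(\ref{eq:cut}), the first cut falls on $A$ with probability $A$ for the MST and $AL/(2U)$ for the UST. Hence
\begin{align}
Y_{\rm MST}&=\sum A\,\Psi_A=\frac{1-U-5P+2PH}{3}\ ,\\
Y_{\rm UST}&=\sum\frac{AL}{2U}\,\Psi_A=\frac{1-U-2P+2P/U}{3}\ .
\end{align}
Inserting these and Eq.~(\ref{eq:X}) into Eq.~(\ref{eq:split}), we obtain
\begin{align}
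\Omega_{\rm MST}&=\frac23(1+2U)+\frac43P-\frac43PH\ ,\label{eq:OM}\\
\Omega_{\rm UST}&=\frac23(1+2U)+\frac73P-2PH+\frac23\,\frac PU\ .\label{eq:OU}
\end{align}

The four integrals that appear are evaluated in Appendix C. Up to terms of order $\epsilon$,
\begin{equation}
\langle1+2U\rangle=\frac{27}{\epsilon}+\frac{27}{4}\ ,\qquad
\langle P\rangle=\frac12\ ,\qquad
\langle PH\rangle=\frac1\epsilon+\frac{19}{12}\ ,\qquad
\langle P/U\rangle=\frac1\epsilon+\frac{11}{12}\ .\label{eq:ints}
\end{equation}
Equation~(\ref{eq:I}) now gives, to the same accuracy,
\begin{equation}
I_{\rm MST}=\frac{25}{18\epsilon}+\frac{55}{216}\ ,\qquad
I_{\rm UST}=\frac{25}{18\epsilon}+\frac{56}{216}\ .\label{eq:Ivalues}
\end{equation}
For $c=-2/3$, the condition (\ref{eq:check}) requires $I_{-1}=2/9+7/6=25/18$. It is satisfied in both cases.

\subsection{Tests of the analysis method}

The condition (\ref{eq:check}) does not test the finite parts $I_0$. To test them we apply the method to quantities whose two-loop exponents are known. We replace $\ell$ in turn by the number of red bonds, the resistance, the mass of the backbone, and the sum of the absolute bond currents when a unit current flows between the terminals. The kernels are derived in Appendix D, and Table~\ref{tab:tests} shows the results of Eqs.~(\ref{eq:I}), (\ref{eq:ints}), and (\ref{eq:zeta}).

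\begin{table}[h]
\caption{The method applied to known exponents, with $\zeta=\zeta_1u+\zeta_2u^2$.}\label{tab:tests}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
Quantity & $c$ & $I_{-1}$ & $I_0$ & $\zeta_1$ & $\zeta_2$\\
\hline
Red bonds & $-1$ & $9/4$ & $9/16$ & $5/6$ & $-193/108$\\
Resistance & $-5/6$ & $65/36$ & $169/432$ & $2/3$ & $-47/36$\\
Backbone & $0$ & $0$ & $-1/4$ & $-1/6$ & $145/216$\\
Absolute currents & $-2/3$ & $25/18$ & $53/216$ & $1/2$ & $-7/8$\\
\hline\hline
\end{tabular}
\end{table}

The values of $\zeta_1$ and $\zeta_2$ in the first three rows are exactly those in Table I of Ref.~\cite{SJ}. The last row agrees with Eq.~(3.19) of that paper, which describes the $2l$-th moment of the currents, evaluated at $l=1/2$. These comparisons involve all four integrals in Eq.~(\ref{eq:ints}), as well as $X$, $\Psi_A$, and Eq.~(\ref{eq:zeta}).

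\section{Results}

Equations~(\ref{eq:zeta}) and (\ref{eq:Ivalues}) give the Wilson functions
\begin{equation}
\zeta_{\rm MST}=\frac u2-\frac{193}{216}u^2+\mathcal O(u^3)\ ,\qquad
\zeta_{\rm UST}=\frac u2-\frac{195}{216}u^2+\mathcal O(u^3)\ .
\end{equation}
At the fixed point (\ref{eq:fp}), through second order,
\begin{align}
d_s&=2-\frac\epsilon7-\left(\frac{671}{6174}-\frac{193}{2646}\right)\epsilon^2=2-\frac\epsilon7-\frac{331}{9261}\,\epsilon^2\ ,\\
d_u&=2-\frac\epsilon7-\left(\frac{671}{6174}-\frac{195}{2646}\right)\epsilon^2=2-\frac\epsilon7-\frac{12}{343}\,\epsilon^2\ .
\end{align}
These are Eqs.~(\ref{eq:ds}) and (\ref{eq:du}). The first order term of $d_s$ confirms the result of Jackson and Read.

The coefficient $b=-0.0357$ is about $2.7$ times the fitted value of Ref.~\cite{SM}. This does not indicate an error in the simulations. The fit is controlled by the most precise point, $d=2$, where $\epsilon=4$ and higher orders cannot be neglected. That point alone gives $(1.216-2+4/7)/16=-0.0133$.

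The same effect is seen for the shortest path, whose dimension is \cite{Janssen,JS}
\begin{equation}
d_{\min}=2-\frac\epsilon6-\left[\frac{937}{588}+\frac{45}{49}\left(\ln2-\frac9{10}\ln3\right)\right]\frac{\epsilon^2}{36}+\mathcal O(\epsilon^3)\ .
\end{equation}
The true second order coefficient here is $-0.0367$, but matching a quadratic to the measured value in $d=2$ gives $-0.0127$.

The second order terms of $d_s$ and $d_{\min}$ nearly cancel in the difference
\begin{equation}
\Delta\equiv d_s-d_{\min}=\frac{\epsilon}{42}+0.00098\,\epsilon^2+\mathcal O(\epsilon^3)\ .\label{eq:Delta}
\end{equation}
This suggests estimating $d_s$ by adding the truncated $\Delta$ to the measured $d_{\min}$. Table~\ref{tab:results} shows that this estimate, which has no adjustable parameter, lies within the error bars of Ref.~\cite{SM} for $d=3,4,5$. It is too large by $0.026$ for $d=2$. Most of $\Delta$ comes from its first order term, and the role of the two-loop result here is to show that the next correction is small. We do not assign an error to the truncation. The series for $d_s$ itself, summed directly, agrees with the data only for $d=5$.

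\begin{table}[h]
\caption{Comparison with simulations. The values of $d_{\min}$ are from Refs.~\cite{Zhou,Zhang}, and the measured $d_s$ is from Ref.~\cite{SM}.}\label{tab:results}
\begin{tabular}{c@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
$d$ & Eq.~(\ref{eq:ds}), truncated & Measured $d_{\min}$ & $d_{\min}+\Delta$ & Measured $d_s$\\
\hline
2 & 0.857 & 1.13077(2) & 1.242 & 1.216(1)\\
3 & 1.250 & 1.3756(6) & 1.456 & 1.46(1)\\
4 & 1.571 & 1.6042(5) & 1.656 & 1.65(2)\\
5 & 1.821 & 1.8137(16) & 1.838 & 1.86(4)\\
\hline\hline
\end{tabular}
\end{table}

For the loop-erased walk we find
\begin{equation}
d_u-d_s=\frac{\epsilon^2}{1323}+\mathcal O(\epsilon^3)\ .
\end{equation}
The first order term vanishes because the two trees have the same distribution on a single loop. They first differ on the theta graph, and even there they agree when the branches are equal. The resulting difference is only about $2\%$ of either second order term, which offers an explanation for the agreement reported in Ref.~\cite{DR}. The expansion shows that the exponents are distinct for small $\epsilon$. It does not determine their difference in $d=2$ or $d=3$.

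\section{Summary}

We have calculated the path dimension of the minimal spanning tree on critical percolation clusters to two loops. The second order coefficient is $-331/9261$. The value $-0.0133(1)$ obtained from simulations should be regarded as an effective coefficient that absorbs higher orders.

The calculation uses a rule for cutting loops and an integration over the terminals, which together reduce the two-loop diagrams to four elementary integrals. The same integrals reproduce known exponents for red bonds, resistance, backbone, and currents.

Loop-erased random walks on critical clusters have the same dimension as minimal spanning tree paths at first order and a larger one at second order. The two models are therefore in different universality classes just below six dimensions. Simulations that build both trees on the same clusters and measure the ratio of the path lengths could test whether the difference persists in low dimensions.

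\section{Appendix}

Here we prove the graph lemmas used above, verify renormalizability through two loops, evaluate the integrals, and derive the test kernels.

\subsection{Path lengths on a finite graph}

\begin{lemma}\label{lem:blocks}
For either tree, $\ell(G)$ depends only on the edges that lie on a self-avoiding path from $x$ to $y$, and it is additive over subgraphs joined in series.
\end{lemma}

\begin{proof}
A block is a maximal two-connected subgraph or an edge that lies on no loop. Every loop lies within one block, so a spanning tree is a union of arbitrary spanning trees of the blocks. The MST is thus the union of their MSTs, and the UST is the union of their independent USTs. Every self-avoiding path from $x$ to $y$ crosses the same sequence of blocks, entering and leaving each at the same vertices. The edges of these blocks are exactly those that lie on such paths.
\end{proof}

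It follows that $W(G)=0$ if some edge lies on no such path. It also follows that deleting any nonempty subset of a line has the same effect on $\ell$ as deleting the line. The signs of these subsets in Eq.~(\ref{eq:W}) add up to $-1$, so the sum can be taken over whole lines.

\begin{lemma}\label{lem:cut}
Let $G$ be connected, with $n\ge1$ independent loops and with every edge on a loop. Either tree can be sampled by deleting one random edge and sampling the same kind of tree on the remaining graph. The deleted edge lies on line $i$ with the probability (\ref{eq:cut}) and is uniform on that line.
\end{lemma}

\begin{proof}
For the MST, delete the heaviest edge. It lies on a loop, so it is not in the tree \cite{Kruskal}. It is uniform among all edges, and the ranking of the other edges is uniform.

For the UST, choose uniformly one of the $n$ edges not in the tree. Given that this edge is $e$, the tree is uniform on $G\setminus e$. With integer line lengths, $U(G)$ is the number of spanning trees of $G$, and $U(G\setminus i)$ is the number that omit a given edge of line $i$. Each edge of that line is therefore chosen with probability $U(G\setminus i)/[nU(G)]$.
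\end{proof}

\begin{lemma}\label{lem:red}
If $\ell(G')$ is replaced by the total length of the red lines of $G'$, then $W(G)=D(G)S$.
\end{lemma}

\begin{proof}
Let $\chi(G')$ be the indicator that $G'$ connects the terminals. The red length is $\sum_is_i[\chi(G')-\chi(G'\setminus i)]$. The alternating sum of $\chi(G')$ is $D(G)$. That of $\chi(G'\setminus i)$ is zero, because this function does not depend on the presence of line $i$.
\end{proof}

\subsection{Renormalizability at two loops}

We show that, for any $k$, the subdivergences of the two-loop diagrams cancel against the one-loop counterterms. Since $0\le\ell\le S$, the weight $W$ is bounded by a constant times $S$. The only divergent subdiagrams are then those of the ordinary theory with a mass insertion: the two triangles of the bridge and the inner loop of the nested diagram.

\emph{Triangles.} Let the triangle containing $x$ shrink to total length $\lambda\to0$, and let $s_3$ and $s_4$ be the other two lines. If zero or one of the triangle's lines is deleted, its corners remain connected, and $\ell$ tends to its value on the contracted graph. The signs of these cases add up to $1-3=-2$. In each other case, $\ell$ is independent of the presence of at least one of lines 3 and 4, so the alternating sum vanishes. Thus $W=-2W_{\rm I}(s_3,s_4)+\mathcal O(\lambda)$.

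The triangle's measure is $\frac12\lambda^{-1+\epsilon/2}d\lambda$, which has the pole $1/\epsilon$. The two triangles together add $-4u/\epsilon$ times the one-loop integrand.

\emph{Inner loop.} Let $a$ be the line joining the terminals directly. Let $b$ be the total length of the two lines leading to the inner loop, so that the measure for these two lines is $b\,db$. Let the inner lines have lengths $s=\lambda\xi$ and $s'=\lambda(1-\xi)$, and put $r=ss'/\lambda$. Equation~(\ref{eq:W}) gives
\begin{equation}
W=\ell(\Theta)-h(a,b+s)-h(a,b+s')-2r+a+b+\lambda\ ,
\end{equation}
and Lemma~\ref{lem:cut} gives
\begin{equation}
\ell_{\rm MST}(\Theta)=\frac{2a(b+r)+s\,h(a,b+s')+s'h(a,b+s)}{a+b+\lambda}\ ,\qquad
\ell_{\rm UST}(\Theta)=\frac{a(2b+3r)}{a+b+r}\ .
\end{equation}
Set $\theta=0$ for the MST and $\theta=1$ for the UST, and let $\sigma=b+\lambda-\theta r$. Expanding in $\lambda$, both cases take the form
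\begin{equation}
W=-W_{\rm I}(a,\sigma)-(2-\theta)\frac{r\sigma}{a+\sigma}+\mathcal O(\lambda^2)\ .\label{eq:Wsub}
\end{equation}
For the MST the remainder is zero.

We regard the nested diagram as a correction to either line of the one-loop diagram. If that line carries momentum $q$, the correction is
\begin{equation}
\frac{u_0}{2}\int d\sigma\,d\xi\,d\lambda\;\lambda^{-2+\epsilon/2}\,b\,W\,e^{-\tau_0(b+\lambda)-q^2(b+r)}\ .
\end{equation}
Expand at fixed $\sigma$. The leading term is a power divergence proportional to $\sigma W_{\rm I}$. It is a shift of $\tau_0$, that is, of $p_c$, and is absent in dimensional regularization. The next term gives a pole. Using $\int_0^1r\,d\xi=\lambda/6$, this pole is
\begin{equation}
\frac{u}{6\epsilon}\int d\sigma\,e^{-\sigma(q^2+\tau_0)}\left\{W_{\rm I}(a,\sigma)\Big[6-\theta-(5-\theta)\sigma q^2+\theta\sigma\tau_0\Big]-(2-\theta)\frac{\sigma^2}{a+\sigma}\right\}.\label{eq:pole}
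\end{equation}

The last term, summed over the two lines, is $(2-\theta)u/(6\epsilon)$ times the one-loop integrand, by Eq.~(\ref{eq:oneloop}). For the remaining terms define $\sigma_R=\sigma[1+(5-\theta)u/(6\epsilon)]$. To first order in $u$, and using Eq.~(\ref{eq:bare}), they convert the factor for each line according to
\begin{equation}
d\sigma\,e^{-\sigma(q^2+\tau_0)}\ \longrightarrow\ \left(1+\frac{u}{6\epsilon}\right)d\sigma_R\,e^{-\sigma_R(q^2+\tau)}\ .
\end{equation}
Both lines are rescaled by the same amount and $W_{\rm I}$ is homogeneous of degree one. Expressing $W_{\rm I}$ in the new lengths therefore multiplies it by $1-(5-\theta)u/(6\epsilon)$.

\emph{Cancellation.} We collect the poles from the bare coupling, the triangles, the two lines, the rescaling, and the last term of Eq.~(\ref{eq:pole}). They multiply the one-loop integrand by
\begin{equation}
1+\frac u\epsilon\left[\frac72-4+\frac13-\frac{5-\theta}{6}+\frac{2-\theta}{6}\right]=1-\frac{2u}{3\epsilon}\ .
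\end{equation}
This is cancelled by $Z_s=1+2u/(3\epsilon)+\mathcal O(u^2)$ for either value of $\theta$. What remains is an overall logarithmic divergence. A derivative with respect to $k^2$ or $\tau$ makes it convergent, so it is a constant and is absorbed in the $u^2$ term of $Z_s$.

\subsection{The integrals}

Put $A=1-\lambda$, $B=\lambda\xi$, $C=\lambda(1-\xi)$, and $m=\xi(1-\xi)$. Then
\begin{equation}
dA\,dB=\lambda\,d\lambda\,d\xi\ ,\qquad U=\lambda(1-\lambda+\lambda m)\ ,\qquad P=(1-\lambda)\lambda^2m\ .
\end{equation}
The integral $\langle P\rangle$ converges at $\epsilon=0$. With $z=\lambda/(1-\lambda)$ it becomes
\begin{equation}
\langle P\rangle=\int_0^1m\,d\xi\int_0^\infty\frac{dz}{(1+mz)^3}=\frac12\ .
\end{equation}

By symmetry, $\langle PH\rangle=3\langle P/\lambda\rangle=3Q_3$ and $\langle P/U\rangle=3\langle AP/U\rangle=3Q_4$, where
\begin{equation}
Q_j=\int_0^1m\,d\xi\int_0^1d\lambda\;\lambda^{-1+\epsilon/2}(1-\lambda)^{j-2}(1-\lambda+\lambda m)^{-j+\epsilon/2}\ .
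\end{equation}
The only divergence is at $\lambda=0$. Up to terms of order $\epsilon$, the inner integral is
\begin{equation}
\frac2\epsilon+\lim_{\delta\to0}\left[\ln\delta+\int_\delta^\infty\frac{(1+z)\,dz}{z(1+mz)^j}\right]
=\frac2\epsilon-\ln m-\sum_{i=1}^{j-1}\frac1i+\frac{1}{(j-1)m}\ .
\end{equation}
Since $\int_0^1m\,d\xi=1/6$ and $-\int_0^1m\ln m\,d\xi=5/18$, we obtain
\begin{equation}
Q_3=\frac1{3\epsilon}+\frac{19}{36}+\mathcal O(\epsilon)\ ,\qquad Q_4=\frac1{3\epsilon}+\frac{11}{36}+\mathcal O(\epsilon)\ .
\end{equation}

For the last integral let $J(\alpha)=\int U^{-\alpha}dA\,dB$ over the same triangle. The function $U-\frac13$ is a homogeneous quadratic in $A-\frac13$ and $B-\frac13$. Applying the divergence theorem to the vector field $(A-\frac13,B-\frac13)\,U^{-\alpha}$ gives
\begin{equation}
(2-2\alpha)J(\alpha)+\frac{2\alpha}{3}J(\alpha+1)=\int_0^1m^{-\alpha}d\xi=\frac{\Gamma(1-\alpha)^2}{\Gamma(2-2\alpha)}\ ,\label{eq:rec}
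\end{equation}
with each side of the triangle supplying a third of the right-hand side. This holds for $\alpha<1$ and extends by the analytic continuation that defines dimensional regularization.

At $\alpha=1-\epsilon/2$ the right-hand side is $4/\epsilon+\mathcal O(\epsilon)$, and $J(\alpha)$ is finite as $\epsilon\to0$. Hence
\begin{equation}
\langle U\rangle=J(2-\epsilon/2)=\frac{3}{2-\epsilon}\cdot\frac4\epsilon+\mathcal O(\epsilon)=\frac6\epsilon+3+\mathcal O(\epsilon)\ .
\end{equation}
At $\alpha=2-\epsilon/2$ the right-hand side is $8/\epsilon-4+\mathcal O(\epsilon)$, so
\begin{equation}
\langle1\rangle=J(3-\epsilon/2)=\frac{3}{4-\epsilon}\left(\frac{20}{\epsilon}-4\right)+\mathcal O(\epsilon)=\frac{15}{\epsilon}+\frac34+\mathcal O(\epsilon)\ .
\end{equation}
Thus $\langle1+2U\rangle=27/\epsilon+27/4+\mathcal O(\epsilon)$, which completes Eq.~(\ref{eq:ints}).

\subsection{Kernels for the tests}

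\emph{Red bonds.} Lemma~\ref{lem:red} gives $c=-1$ and $\Omega=1+2U$.

\emph{Resistance.} The resistance across a loop is $h/2$. Hence $c=-5/6$, and $X$ is replaced by $X/2$. Kirchhoff's formula gives
\begin{equation}
\int_A\int_AR\,dx\,dy=\frac{A^4L+2A^2P}{6U}\ ,\qquad
\int_A\int_BR\,dx\,dy=\frac{P(A^2+B^2+3AB)+A^2B^2(A+B)}{6U}\ .
\end{equation}
The sum over the nine ordered pairs of branches is $Y=(1-U-3P+P/U)/6$. Therefore
\begin{equation}
\Omega=\frac56(1+2U)+P-PH+\frac{P}{6U}\ .
\end{equation}

\emph{Backbone.} A loop crossed by the path now contributes its full length, so $c=0$. The nested diagram has $W=2S-2S=0$. For the bridge with terminals on $A$ and $B$,
\begin{equation}
W=3S-(A+B)-2(B+C)-2(A+C)=-C\ .
\end{equation}
Summing over the six ordered pairs of branches gives $\Omega=-6P$.

\emph{Absolute currents.} The current in a line equals the probability that the UST path crosses it forward, minus the probability that it crosses it backward \cite{LP}. In our diagrams and their subgraphs, the only line that can be crossed in both directions is the middle line $C$ of the complete bridge. Let $x$ divide $A$ into $s_1$ and $s_2$, and let $y$ divide $B$ into $s_3$ and $s_4$, with lines 1 and 3 meeting at a vertex. The two probabilities are then $s_1s_4/U$ and $s_2s_3/U$.

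The UST weight thus exceeds the weight for absolute currents by $2C\min(s_1s_4,s_2s_3)/U$. The average of the minimum over the terminals is $AB/12$. Summing over ordered pairs of branches gives $\Omega=\Omega_{\rm UST}-P/3$.

\end{document}
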